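\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ctn}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\rc}{\operatorname{rc}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}

\title[Prescribing the radius of comparison]{Prescribing the radius of
comparison for actions of $\mathbb{Z}^d$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Asadi-Vasfi, Hirshberg and Seth: any two
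values $r\geq r'$ in $[0,\infty]$ occur as the radii of comparison of a simple
unital AH algebra of stable rank one and of its crossed product by a pointwise
outer action of $\bZ^d$. One explicit construction covers zero, finite and
infinite values, and one estimate gives both lower bounds.
\end{abstract}

\maketitle

\section{Introduction}

Toms' radius of comparison \cite{Tom06} records how large a gap in trace is
needed to force Cuntz comparison in a unital stably finite C*-algebra. It is
zero for the algebras covered by the Elliott classification, and positive for
AH algebras of the kind built by Villadsen \cite{Vil98}. One would like to know
how it changes on passing to a crossed product.

For finite groups, estimates were obtained in \cite{AGP21,Asa20} under Rokhlin
type or approximate innerness hypotheses; see \cite{AP26} for recent examples.
For the integers, Hirshberg \cite{Hir23} found an automorphism of a simple AH
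algebra of positive radius of comparison whose crossed product is
$\mathcal{Z}$-stable. Asadi-Vasfi, Hirshberg and Seth then showed that the
radius can drop by any prescribed amount. The purpose of this note is to give a
simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{AHS25}}]\label{thm:main}
Let $d\geq 1$ be an integer and let $r,r'\in[0,\infty]$ satisfy $r'\leq r$.
Then $\bZ^d$ has a pointwise outer action $\alpha$ on a simple unital AH
algebra $A$ of stable rank one with
\[
\rc(A)=r \qquad\text{and}\qquad \rc(A\rtimes_\alpha\bZ^d)=r'.
\]
\end{thm}

\begin{rmk}
In \cite{AHS25}, finite and infinite values are treated by separate arguments,
and the case $r'=0$ is left to an adaptation of \cite{Hir23}. The proof below
has no such cases and uses no result of either paper.
\end{rmk}

We now describe the proof. The shape of the direct system is that of
\cite{AHS25}, which combines Villadsen's construction, the odometer of
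\cite{Hir23}, and the merging of systems in \cite{HP19,HP23}. One step of it
looks as follows.
\[
\begin{tikzcd}[column sep=huge]
C(\Omega_n\times Y_n,M_{k_n})
 \arrow[r,Rightarrow]\arrow[r,dotted,shift right=2]\arrow[dr,dotted]
& C(\Omega_{n+1}\times Y_{n+1},M_{k_{n+1}})\\
C(Y'_n,M_{k_n})
 \arrow[r,Rightarrow]\arrow[r,dotted,shift left=2]\arrow[ur,dotted]
& C(Y'_{n+1},M_{k_{n+1}})
\end{tikzcd}
\]
Here $Y_n$ and $Y_n'$ are products of $2$-spheres and
$\Omega_n=\bZ^d/2^n\bZ^d$. Double arrows stand for coordinate projections and
dotted ones for point evaluations. The group translates $\Omega_n$ and fixes
$Y'_n$. The top row determines $\rc(A)$. In the crossed product its matrix size
is multiplied by $|\Omega_n|$, and the bottom row takes over.

The main change is in how $r$ and $r'$ enter. In \cite{AHS25} they are encoded
in the multiplicities of the connecting maps, which must be tuned so that two
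coupled infinite products take prescribed values \cite[Lemma 2.4]{AHS25}. We
do not tune the multiplicities at all. We make the proportion of point
evaluations summable, and read off the number of spheres from the matrix size:
\[
Y_n=(S^2)^{\lfloor k_n\min(r,n)\rfloor},\qquad
Y'_n=(S^2)^{\lfloor k_n\min(r',n)\rfloor}.
\]
Some spheres at stage $n+1$ are then not used by any coordinate projection.
This does no harm, because we test comparison at a late stage, after which
almost nothing is lost to point evaluations. Unused spheres and late test
projections occur in \cite{AHS25} as a device for reaching $\infty$. The
observation here is that they reach every value, so that the infinite product
lemma and the case distinctions can be dropped.

Two further savings follow. First, we may now evaluate at as many points as we
like. We use a whole invariant grid, the same for both rows, and simplicity and
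equivariance each take a few lines. Second, the lower bound needs only that
restriction to a product of spheres extends to each finite stage of the algebra
in question. Stated this way (Lemma~\ref{lem:lower}), it applies to $A$ and to
the crossed product alike. We never compute the connecting maps of the crossed
product, and we need no cancellation theorem for vector bundles.

The Chern class obstruction is Villadsen's. The argument for outerness and the
use of dimension-rank ratios for the upper bounds are as in \cite{AHS25}.
Elliott and Niu \cite{EN26} have recently identified the radius of comparison
of a simple diagonal AH algebra with half its mean dimension; we do not use
this much deeper result.

Section~\ref{sec:prelim} states the two standard facts about AH algebras that
we quote. Section~\ref{sec:construction} constructs $A$ and $\alpha$. The two
radii are computed in Sections~\ref{sec:rcA} and~\ref{sec:rcCP}.

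\section{Preliminaries}\label{sec:prelim}

For a unital C*-algebra $B$, write $M_\infty(B)=\bigcup_k M_k(B)$. Tracial
states are extended to $M_\infty(B)$ without normalizing, and
$d_\tau(a)=\lim_j\tau(a^{1/j})$ for positive $a$. For positive
$a,b\in M_\infty(B)$, the relation $a\precsim b$ means that $a$ is a limit of
elements $xbx^*$ with $x\in M_\infty(B)$.

\begin{dfn}[\cite{Tom06}]
Let $B$ be a unital AH algebra and let $\rho\in[0,\infty)$. We say that $B$ has
\emph{$\rho$-comparison} if $a\precsim b$ whenever $a,b\in M_\infty(B)$ are
positive and $d_\tau(a)+\rho<d_\tau(b)$ for every tracial state $\tau$. The
\emph{radius of comparison} $\rc(B)$ is the infimum of all such $\rho$, with
$\inf\varnothing=\infty$.
\end{dfn}

Since AH algebras are exact, replacing traces by quasitraces would change
nothing \cite[Theorem 5.11]{Haa14}.

\begin{prp}\label{prp:known}
Let $B=\varinjlim B_n$, with unital injective connecting maps, where
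$B_n=\bigoplus_j C(W_{n,j},M_{k_{n,j}})$ is a finite direct sum and the
$W_{n,j}$ are connected finite CW complexes.
\begin{enumerate}
\item\label{known:upper}
We have
$\displaystyle\rc(B)\leq\liminf_{n\to\infty}\,\max_j
\frac{\dim W_{n,j}}{2k_{n,j}}$.
\item\label{known:sr}
Suppose that $B$ is simple and that the connecting maps are diagonal, that is,
of the form $f\mapsto\diag(f\circ\lambda_1,\dots,f\circ\lambda_l)$ on each
$W_{n+1,i}$, for continuous maps $\lambda_1,\dots,\lambda_l$ into
$\bigsqcup_jW_{n,j}$. Then $B$ has stable rank one.
\end{enumerate}
\end{prp}

Part (\ref{known:upper}) is the usual dimension-rank bound. It combines
$\rc(C(W))\leq\frac12\dim W$ \cite[Corollary 1.2]{EN13}, the formulas for
direct sums and matrix algebras \cite[Proposition 6.2]{Tom06}, and the
inequality $\rc(B)\leq\liminf_n\rc(B_n)$
\cite[Propositions 3.2.3 and 3.2.4(iii)]{BRTTW12}. The last applies because
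all quotients of a unital AH algebra are stably finite.
Part (\ref{known:sr}) is \cite[Theorem 4.1]{EHT09}.

\section{Construction}\label{sec:construction}

Fix $d$, $r$ and $r'$ as in Theorem~\ref{thm:main}. Put $G=\bZ^d$ and
$\Omega_n=G/2^nG$. Choose nonempty finite subsets
$Q_1\subseteq Q_2\subseteq\cdots$ of $S^2$ with dense union. The zeroth
Cartesian power of a set is a point.

\begin{ctn}\label{ctn}
The system and the action are defined in four steps.
\begin{enumerate}
\item \emph{Spaces and matrix sizes.} Start with $k_1=1$. Given $k_n$, put
\begin{align*}
s_n&=\lfloor k_n\min(r,n)\rfloor, & Y_n&=(S^2)^{s_n}, &
X_n&=(\Omega_n\times Y_n)\sqcup Y'_n,\\
s'_n&=\lfloor k_n\min(r',n)\rfloor, & Y'_n&=(S^2)^{s'_n}, &
F_n&=(\Omega_n\times Q_n^{s_n})\sqcup Q_n^{s'_n},
\end{align*}
and then
\[
b_n=2^n|F_n|,\qquad I_n=\{1,\dots,b_n\}\sqcup F_n,\qquad k_{n+1}=k_n|I_n|.
\]
We identify $Y_n$ with the component $\{0\}\times Y_n$ of $X_n$. Let $G$ act on
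$X_n$ by translating the $\Omega_n$ coordinate and fixing $Y'_n$ pointwise. The
finite set $F_n\subseteq X_n$ is invariant, so $G$ also acts on $I_n$, fixing
$1,\dots,b_n$.

\item \emph{Eigenvalue maps.} Since $\lfloor lx\rfloor\geq l\lfloor x\rfloor$
for positive integers $l$, we have $s_{n+1}\geq b_ns_n$ and
$s'_{n+1}\geq b_ns'_n$. For $i\in I_n$ we can therefore define
$\lambda_{n,i}\colon X_{n+1}\to X_n$ as follows. If $1\leq i\leq b_n$, it is
the \emph{coordinate map}
\begin{align*}
(\omega,y)&\mapsto(\omega\bmod 2^n,\ y_{(i-1)s_n+1},\dots,y_{is_n})
 &&\text{on }\Omega_{n+1}\times Y_{n+1},\\
y&\mapsto(y_{(i-1)s'_n+1},\dots,y_{is'_n})
 &&\text{on }Y'_{n+1}.
\end{align*}
If $i\in F_n$, it is the constant map with value $i$. In both cases
\begin{equation}\label{eq:equivariant}
\lambda_{n,gi}(gx)=g\lambda_{n,i}(x)\qquad(g\in G,\ x\in X_{n+1}).
\end{equation}

\item \emph{Algebras.} Identify $M_{k_{n+1}}$ with
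$M_{k_n}\otimes B(\ell^2(I_n))$, and let $e_i$ be the rank one projection in
$B(\ell^2(I_n))$ corresponding to $i\in I_n$. Put $A_n=C(X_n,M_{k_n})$ and
\[
\Gamma_n\colon A_n\to A_{n+1},\qquad
\Gamma_n(a)(x)=\sum_{i\in I_n}a(\lambda_{n,i}(x))\otimes e_i.
\]
This homomorphism is unital, and it is injective because $\lambda_{n,1}$ is
onto. Let $A=\varinjlim A_n$, and regard each $A_n$ as a subalgebra of $A$.

\item \emph{Actions.} Let $w^n$ be the permutation representation of $G$ on
$\ell^2(I_n)$. Define unitary representations $u^n$ of $G$ in $M_{k_n}$ by
$u^1_g=1$ and $u_g^{n+1}=u_g^n\otimes w_g^n$. Let $G$ act on $A_n$ by
\[
\alpha_g^n(a)(x)=u^n_g\,a(g^{-1}x)\,(u^n_g)^*.
\]
\end{enumerate}
\end{ctn}

Since $k_n\to\infty$, we have
\begin{equation}\label{eq:limits}
\lim_{n\to\infty}\frac{s_n}{k_n}=r\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{s'_n}{k_n}=r'.
\end{equation}
For $m>n$, the image of $a\in A_n$ in $A_m$ is block diagonal, with the
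$k_m/k_n$ blocks
\begin{equation}\label{eq:blocks}
a\circ\lambda_{n,i_n}\circ\cdots\circ\lambda_{m-1,i_{m-1}},\qquad
(i_n,\dots,i_{m-1})\in I_n\times\cdots\times I_{m-1}.
\end{equation}
Of these, $b_n\cdots b_{m-1}$ involve only coordinate maps, and the rest are
constant. The proportion of the first kind is
\begin{equation}\label{eq:proportion}
\frac{b_n\cdots b_{m-1}}{k_m/k_n}
=\prod_{j=n}^{m-1}\Bigl(1-\frac{1}{2^j+1}\Bigr)\geq 1-2^{1-n}.
\end{equation}

\begin{prp}\label{prp:basic}
The algebra $A$ is a simple unital AH algebra of stable rank one. The actions
$\alpha^n$ extend to an action $\alpha$ of $G$ on $A$, and $\alpha$ is
pointwise outer.
\end{prp}

\begin{proof}
A nonzero closed ideal of $A$ contains a nonzero element $a$ of some $A_n$. For
$m>n$, the map $\lambda=\lambda_{n,1}\circ\cdots\circ\lambda_{m-1,1}$ sends
$F_m$ onto $(\Omega_n\times Q_m^{s_n})\sqcup Q_m^{s'_n}$, and these sets have
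dense union in $X_n$. So there are $m>n$ and $x\in F_m$ with
$a(\lambda(x))\neq0$. By \eqref{eq:blocks}, this matrix is a constant block of
the image of $a$ in $A_{m+1}$. That image vanishes nowhere on $X_{m+1}$, so it
generates $A_{m+1}$ as an ideal. Hence $A$ is simple, and it has stable rank
one by Proposition~\ref{prp:known}(\ref{known:sr}).

For $a\in A_n$ and $x\in X_{n+1}$, equation \eqref{eq:equivariant} gives
\begin{align*}
\alpha_g^{n+1}(\Gamma_n(a))(x)
&=\sum_{i\in I_n}u_g^n\,a(\lambda_{n,i}(g^{-1}x))\,(u_g^n)^*\otimes e_{gi}\\
&=\sum_{i\in I_n}\alpha_g^n(a)(\lambda_{n,gi}(x))\otimes e_{gi}
=\Gamma_n(\alpha_g^n(a))(x).
\end{align*}
So the $\alpha^n$ define an action $\alpha$ on $A$.

Let $g\neq0$ and let $v\in A$ be unitary. Take $n$ so large that
$g\notin2^nG$ and $v$ has distance less than $1/2$ from $A_n$. The
characteristic function $\chi$ of $\{0\}\times Y_n$ is a central projection of
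$A_n$, so $\|v\chi v^*-\chi\|<1$. But $\alpha_g(\chi)$ is orthogonal to $\chi$,
so $\|\alpha_g(\chi)-\chi\|=1$. Thus $\alpha_g\neq\Ad(v)$.
\end{proof}

\section{Computing the radius of comparison of \texorpdfstring{$A$}{A}}
\label{sec:rcA}

We prove the lower bound in a form that will also serve for the crossed
product.

\begin{ntn}
Let $L$ be the tautological line bundle over $S^2=\mathbb{CP}^1$. Over a
product of $2$-spheres, $L^{\times t}$ denotes the direct sum of the pullbacks
of $L$ along $t$ distinct coordinates. We view projections in $M_\infty(A_n)$
as matrix valued functions on $X_n$, and hence as vector bundles. In
particular, the unit of $A_n$ has rank $k_n$.
\end{ntn}

The next lemma is Villadsen's obstruction \cite{Vil98}.

\begin{lem}\label{lem:chern}
If $E$ is a complex vector bundle over a product of $2$-spheres and
$L^{\times t}\oplus E$ is stably trivial, then $\rank E\geq t$.
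\end{lem}

\begin{proof}
Let $x_1,\dots,x_t$ be the first Chern classes of the summands of
$L^{\times t}$. Then $x_j^2=0$, and $x_1\cdots x_t\neq0$ by the K\"unneth
formula. The total Chern class of $E$ is
$\prod_j(1+x_j)^{-1}=\prod_j(1-x_j)$. Hence $c_t(E)=\pm x_1\cdots x_t\neq0$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $(Z_n,t_n)$ be either $(Y_n,s_n)$ for all $n$, or $(Y'_n,s'_n)$ for all
$n$. Let $B$ be a unital AH algebra containing $A$ unitally, and let
$B_1\subseteq B_2\subseteq\cdots$ be C*-subalgebras of $B$ with dense union and
with $A_n\subseteq B_n$. Suppose that each restriction map
$A_n\to C(Z_n,M_{k_n})$ extends to a homomorphism
$\pi_n\colon B_n\to C(Z_n,M_{k_n})$. Then $\rc(B)\geq\lim_n t_n/k_n$.
\end{lem}

\begin{proof}
Suppose that $B$ has $\rho$-comparison, where $\rho\in[0,\infty)$. Fix $n$ and
put $c=\lfloor\rho k_n\rfloor+1$. Let $p\in M_\infty(A_n)$ be a projection
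which represents $L^{\times t_n}$ over $Z_n$ and is constant of rank $t_n$ on
the rest of $X_n$. Let $q\in M_\infty(A_n)$ be a constant projection of rank
$t_n+c$. Any tracial state $\tau$ of $B$ restricts to a tracial state of $A_n$.
As both projections have constant rank,
\[
d_\tau(q)-d_\tau(p)=c/k_n>\rho.
\]
So $p\precsim q$ in $B$, and there are $m>n$ and $x\in M_\infty(B_m)$ with
$\|xqx^*-p\|<1$. This implies that $p$ is Murray--von Neumann equivalent in
$M_\infty(B_m)$ to a subprojection of $q$. Applying $\pi_m$, we get a vector
bundle $E$ over $Z_m$ with
\[
\pi_m(p)\oplus E\cong\pi_m(q).
\]

We read off these bundles from \eqref{eq:blocks}. The bundle $\pi_m(q)$ is
trivial, and $\rank E=c\,k_m/k_n$. The $b_n\cdots b_{m-1}$ composites of
coordinate maps project $Z_m$ onto $Z_n$ using pairwise disjoint sets of
coordinates, and all other composites are constant. Hence $\pi_m(p)$ is the
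direct sum of $L^{\times t_nb_n\cdots b_{m-1}}$ and a trivial bundle.
Lemma~\ref{lem:chern} gives $c\,k_m/k_n\geq t_nb_n\cdots b_{m-1}$. By
\eqref{eq:proportion},
\[
\rho+\frac1{k_n}\geq\frac{c}{k_n}\geq(1-2^{1-n})\,\frac{t_n}{k_n}.
\]
Letting $n\to\infty$ gives $\rho\geq\lim_n t_n/k_n$. In particular, if this
limit is infinite then no such $\rho$ exists, and $\rc(B)=\infty$.
\end{proof}

\begin{prp}\label{prp:rcA}
We have $\rc(A)=r$.
\end{prp}

\begin{proof}
Since $s'_n\leq s_n$, every component of $X_n$ has dimension at most $2s_n$.
So $\rc(A)\leq r$ by Proposition~\ref{prp:known}(\ref{known:upper}) and
\eqref{eq:limits}. Lemma~\ref{lem:lower}, with $B=A$, $B_n=A_n$ and $Z_n=Y_n$,
gives $\rc(A)\geq r$.
\end{proof}

\section{Computing the radius of comparison of
\texorpdfstring{$A\rtimes_\alpha\bZ^d$}{the crossed product}}\label{sec:rcCP}

Put $B=A\rtimes_\alpha G$ and $B_n=A_n\rtimes_{\alpha^n}G$, and write $v_g$ for
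the canonical unitaries in a crossed product. Since $G$ is amenable, the $B_n$
form an increasing sequence of unital subalgebras of $B$ with dense union.

The action $\alpha^n$ on $M_{k_n}\otimes C(X_n)$ is the tensor product of
$\Ad(u^n)$ with the action induced from $X_n$. So $v_g\mapsto u_g^n\otimes v_g$
gives an isomorphism $B_n\cong M_{k_n}\otimes(C(X_n)\rtimes G)$. The group acts
trivially on the sphere coordinates, and there are standard isomorphisms
$C^*(G)\cong C(\bT^d)$ and
\[
C(\Omega_n)\rtimes G\cong M_{2^{nd}}\otimes C^*(2^nG)
\cong M_{2^{nd}}\otimes C(\bT^d).
\]
Therefore
\begin{equation}\label{eq:stages}
B_n\cong C(Y_n\times\bT^d,\,M_{2^{nd}k_n})\ \oplus\
C(Y'_n\times\bT^d,\,M_{k_n}).
\end{equation}
In particular, $B$ is a unital AH algebra.

\begin{prp}\label{prp:rcCP}
We have $\rc(A\rtimes_\alpha\bZ^d)=r'$.
\end{prp}

\begin{proof}
For the two summands in \eqref{eq:stages}, the ratios in
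Proposition~\ref{prp:known}(\ref{known:upper}) are
\[
\frac{2s_n+d}{2^{nd+1}k_n}\leq\frac{n+d}{2^{nd}}\longrightarrow0
\qquad\text{and}\qquad
\frac{2s'_n+d}{2k_n}\longrightarrow r',
\]
where we used $s_n\leq nk_n$ and \eqref{eq:limits}. So $\rc(B)\leq r'$.

Since $G$ fixes $Y'_n$ pointwise, the restriction map $A_n\to C(Y'_n,M_{k_n})$
and the constant unitaries $u_g^n$ form a covariant pair. Thus restriction
extends to $B_n$ by $v_g\mapsto u_g^n$. Lemma~\ref{lem:lower}, with
$Z_n=Y'_n$, gives $\rc(B)\geq r'$.
\end{proof}

Propositions~\ref{prp:basic}, \ref{prp:rcA} and~\ref{prp:rcCP} together prove
Theorem~\ref{thm:main}.

\end{document}
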